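\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[description]{font=\normalfont}

\renewenvironment{proof}
{\vspace{1ex}\noindent{\bf Proof.}\hspace{0.5em}}{\hfill $\blacksquare$ \vspace{1ex}}
\newenvironment{proofof}[1]
{\vspace{1ex}\noindent{\bf Proof of #1.}\hspace{0.5em}}{\hfill $\blacksquare$ \vspace{1ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sm}{\setminus}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\col}{\mathrm{col}}
\renewcommand{\Pr}{\mathbb{P}}
\let\eps=\varepsilon

\title{The logarithmic factor for complete minors\\ in randomly perturbed graphs}
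\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aigner-Horev, Hefetz, and Krivelevich showed that an $n$-vertex graph with independence number $\alpha$, perturbed by $\G(n,(1+\eps)/n)$, typically has a complete minor of order $n/\sqrt{\alpha}$ up to logarithmic factors. They asked whether these factors can be reduced or removed. We prove the bound $\Omega\big(n/\sqrt{\alpha\log(2n/\alpha)}\big)$ for all graphs, and show that it is best possible whenever $\alpha\ge ne^{-\sqrt{\log n}}$. For $n^{\eps}\le\alpha\le n^{1-\eps}$, we construct graphs for which a factor of $(\log n)^{1/4}$ must be lost.

For slightly sparser perturbations we find the exact order of magnitude. If $m=pn^2\le n/(\log n)^{3/2}$ and $D=m/\alpha$ exceeds a large constant, then the order of the complete minor guaranteed by adding $\G(n,p)$ is $\Theta\big(n/\alpha+m/\sqrt{\alpha\Lambda}\big)$, where $\Lambda=\min\{\log D,\log m/\log D\}$.
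\end{abstract}

\section{Introduction}

The \emph{random perturbation} $G\cup\G(n,p)$ of an $n$-vertex graph $G$ arises by inserting every missing edge independently with probability $p$. This model originates with Bohman, Frieze, and Martin~\cite{BFM}. The graph $G$ is always fixed before the random edges are drawn, and an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$. We write $\alpha(G)$ for the independence number of $G$ and $h(G)$ for its \emph{Hadwiger number}, the largest order of a complete minor in $G$.

Duchet and Meyniel~\cite{DM} proved that every $n$-vertex graph satisfies
\begin{equation}\label{eq:DM}
h(G)\ge \frac{n}{2\alpha(G)-1},
\end{equation}
and disjoint unions of cliques show that this is the right order. Aigner-Horev, Hefetz, and Krivelevich~\cite{AHK} found that a linear number of random edges essentially replaces $\alpha(G)$ with its square root. Their main theorem states that if $p=(1+\eps)/n$ and $\alpha(G)/n$ is small in terms of $\eps$, then a.a.s.
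\begin{equation}\label{eq:AHK}
h(G\cup\G(n,p))=\Omega_\eps\left(\frac{n}{\sqrt{\log n}\cdot\max\{\sqrt{\alpha(G)},\log n\}}\right).
\end{equation}
Counting edges in a perturbed union of cliques shows that nothing beyond $O(n/\sqrt{\alpha(G)})$ can be guaranteed. They attributed the logarithms in~\eqref{eq:AHK} to their method, and asked whether these can be reduced or eliminated. We show that they can be reduced, but not eliminated. Our first result is the following.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be fixed and let $p=(1+\eps)/n$. Then every $n$-vertex graph $G$ a.a.s. satisfies
$$
h(G\cup\G(n,p))=\Omega_\eps\left(\frac{n}{\sqrt{\alpha(G)\log(2n/\alpha(G))}}\right).
$$
\end{theorem}

This exceeds~\eqref{eq:AHK} by an unbounded factor when $\alpha(G)=n^{1-o(1)}$ or $\alpha(G)=o(\log^2n)$; otherwise the two bounds have the same order. For $\alpha(G)=\Theta(n)$ it reduces to the bound $h(\G(n,(1+\eps)/n))=\Omega_\eps(\sqrt n)$ of Fountoulakis, K\"uhn, and Osthus~\cite{FKO}.

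\bigskip

We turn to sparser perturbations. Given $p$ and a positive integer $a$, which will bound the independence number, put
\begin{equation}\label{eq:param}
m:=pn^2,\qquad D:=\frac ma,\qquad \Lambda:=\min\left\{\log D,\ \frac{\log m}{\log D}\right\}.
\end{equation}
Suppose that $\alpha(G)\le a$, that $\omega(1)=m\le n$, and that $D$ exceeds a large constant. It is shown in~\cite[Theorem~1.2]{AHK} that~\eqref{eq:AHK} then holds with $m$ in place of the numerator $n$. Kang, Kang, Kim, and Oum~\cite{KKKO} obtained the bound $\Omega(\sqrt m)$ under the weaker assumption that $m/20$ disjoint paths cover $V(G)$. Our second result strengthens the former bound.

\begin{theorem}\label{thm:sparse}
There is a constant $D_0$ such that the following holds whenever $\omega(1)=m\le n$, $D\ge D_0$, and $G$ is an $n$-vertex graph with $\alpha(G)\le a$.
\begin{itemize}
\item[$(a)$] A.a.s. $h(G\cup\G(n,p))=\Omega\left(\dfrac na+\dfrac{m}{\sqrt{a\log D}}\right)$.
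\item[$(b)$] If $m\le n/(\log D)^{3/2}$, then a.a.s. $h(G\cup\G(n,p))=\Omega\left(\dfrac na+\dfrac{m}{\sqrt{a\Lambda}}\right)$.
\end{itemize}
\end{theorem}

Since $1\le\Lambda\le\sqrt{\log m}$, part~$(b)$ always gains a factor of at least $(\log n)^{1/4}$ over~\cite{AHK}. If $a\le m^{1-\eps}$, then $\Lambda$ is bounded and no logarithm is left. Our third result shows that $\Lambda$ is the correct factor: the edge count overestimates the Hadwiger number even for unions of cliques.

\begin{theorem}\label{thm:cliques}
Let $G$ be an $n$-vertex disjoint union of $a$ cliques whose sizes differ by at most one. If $m=\omega(1)$ and $D\ge D_0$, where $D_0$ is a sufficiently large constant, then a.a.s.
$$
h(G\cup\G(n,p))=O\left(\frac na+\frac{m}{\sqrt{a\Lambda}}\right).
$$
\end{theorem}

Hence, for $D_0a\le m\le n$, the Hadwiger number that can be guaranteed for all graphs with $\alpha(G)\le a$ is
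\begin{equation}\label{eq:exact}
\Theta\left(\frac na+\frac{m}{\sqrt{a\Lambda}}\right)\qquad\text{if}\quad m\le \frac{n}{(\log D)^{3/2}}\quad\text{or}\quad D\le e^{\sqrt{\log m}}.
\end{equation}
Moreover, taking $p=\max\{1+\eps,D_0\}/n$ in Theorem~\ref{thm:cliques} shows that Theorem~\ref{thm:main} is tight, up to a constant factor, for every value $\alpha(G)\ge ne^{-\sqrt{\log n}}$.

\bigskip

It is tempting to expect the formula in~\eqref{eq:exact} to hold for all $m\le n$. For $m=n$ and $a\le n^{1-\eps}$ this would be the logarithm-free bound $\Omega(n/\sqrt a)$. Our last result refutes it, even if the added edges are more numerous and are chosen deliberately.

\begin{theorem}\label{thm:counter}
Fix $0<\eps<1/2$, let $n$ be sufficiently large, and let $n^\eps\le a\le n^{1-\eps}$. There is an $n$-vertex graph $G$ with $\alpha(G)\le a$ such that
$$
h(G\cup R)=O_\eps\left(\frac{n}{\sqrt a\,(\log n)^{1/4}}\right)
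$$
for every graph $R$ on $V(G)$ with at most $n^{1+\eps/2}$ edges.
\end{theorem}

Thus, for $p=(1+\eps)/n$ and $a$ in this range, the true loss relative to $n/\sqrt a$ lies between $(\log n)^{1/4}$ and $(\log n)^{1/2}$. We have not been able to close this gap.

\bigskip

Our lower bounds use the connected hitting sets of Krivelevich and Nenadov~\cite{KN}, which develop a random walk argument of Krivelevich and Sudakov~\cite{KS}. Li, Xu, and Zhou~\cite{LXZ} recently applied these to minors of edge expanders, using a pruning scheme similar to ours. Contracting pieces of $G$ to make the perturbation denser is an idea from~\cite{AHK,KKKO}, and Lemma~\ref{lem:dichotomy} is in the spirit of the density increment of Norin, Postle, and Song~\cite{NPS}. The upper bounds rest on a large deviation estimate for intersections of random sets, Lemma~\ref{lem:words}. It is a quantitative relative of known bounds on the size of symmetric and regular intersecting families~\cite{EKN,KZ}. Its proof uses the pinning technique of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}, which Kozma and Samotij~\cite{KoSa} applied to lower tails.

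Section~\ref{sec:lower} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:sparse}$(a)$, and Section~\ref{sec:sparse} that of Theorem~\ref{thm:sparse}$(b)$. The large deviation estimate is established in Section~\ref{sec:words}, and Theorems~\ref{thm:cliques} and~\ref{thm:counter} are derived from it in Section~\ref{sec:upper}. Logarithms are natural. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and two disjoint sets are \emph{adjacent} if some edge joins them.

\section{Large complete minors after a random perturbation}\label{sec:lower}

This section is devoted to Theorems~\ref{thm:main} and~\ref{thm:sparse}$(a)$. We first record what a bound on the independence number provides.

\begin{observation}\label{obs:alpha}
Let $G$ be an $n$-vertex graph with $\alpha(G)\le a$, and let $r$ be a positive integer.
\begin{itemize}
\item[$(i)$] Repeatedly deleting vertices of degree less than $r$ removes at most $ra$ vertices.
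\item[$(ii)$] All but at most $ra$ vertices can be covered by disjoint paths on $r$ vertices each.
\item[$(iii)$] $G$ has a subgraph with maximum degree at most $r$ and at least $(n-ra)r/2$ edges.
\end{itemize}
\end{observation}

Indeed, the vertices removed in $(i)$ induce an $r$-colourable graph, and $(ii)$ follows from $(i)$ greedily. For $(iii)$, take an edge-maximal subgraph of maximum degree at most $r$. Its vertices of degree less than $r$ induce in $G$ a graph of maximum degree less than $r$, so there are at most $ra$ of them.

The \emph{quotient} of $G$ by a family of disjoint connected sets has these sets as vertices, with adjacency as above. Its independence number is at most $\alpha(G)$. Since $1-(1-p)^{k^2}\ge\min\{pk^2,1\}/2$, we also have the following.

\begin{observation}\label{obs:contract}
Let $G'$ be the quotient of $G$ by $N$ disjoint connected sets, each of size at least $k$. If $\min\{pk^2N,N\}\ge2C$, then the random graphs can be coupled so that $G'\cup\G(N,C/N)$ is a minor of $G\cup\G(n,p)$.
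\end{observation}

Call a graph $\Gamma$ with at least one edge a \emph{$\gamma$-expander} if $e(X,V(\Gamma)\sm X)\ge\gamma\Delta(\Gamma)|X|$ whenever $|X|\le|V(\Gamma)|/2$.

\begin{lemma}[{\cite[Lemmas~2.4 and~3.1]{KN}}]\label{lem:KN}
For every $\gamma\in(0,1/2)$ there is a constant $K$ such that every $\gamma$-expander on $N$ vertices, with $N$ sufficiently large, has the following properties.
\begin{itemize}
\item[$(i)$] A stationary lazy random walk with $\ell$ steps misses a given set $U$ with probability at most $\exp(-\gamma^3\ell|U|/(8N))$.
\item[$(ii)$] Any $q\le N$ sets of size at least $u\ge2$ are all met by a single connected set of size at most $K(N/u)\log(2+qu/N)$.
\end{itemize}
\end{lemma}

Part~$(ii)$ is stated in~\cite{KN} for $qu\ge2N$; the other case follows by repeating sets.

An $N$-vertex graph $R$ is \emph{$(\eta,C)$-typical} if
\begin{description}
\item[(R.1)] at most $\eta N$ vertices have degree greater than $2C$, and
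\item[(R.2)] $e_R(X,Y)\ge C|X||Y|/(2N)$ for all disjoint sets $X,Y$ of size at least $\eta N$.
\end{description}
This property gets weaker as $\eta$ grows. By Chernoff's inequality and a union bound over vertex subsets, $\G(N,C/N)$ is a.a.s. $(\eta,C)$-typical whenever $C$ is large in terms of $\eta$.

Given such a graph $R$ and a set $W_0$ of size at least $\beta N$, where $0<\beta\le1$, the \emph{pruning process} maintains a shrinking set $W\subseteq W_0$. It starts by discarding the vertices of degree greater than $2C$. Afterwards we may delete batches of vertices of our choice, at most $\eta N$ in total. Before the first batch and after every batch, as long as some $X\subseteq W$ with $|X|\le|W|/2$ has $e_R(X,W\sm X)<\beta C|X|/8$, the set $X$ is \emph{pruned} from $W$.

\begin{lemma}\label{lem:prune}
If $\eta\le\beta/6$, then $|W_0\sm W|\le3\eta N$ throughout the pruning process, and $R[W]$ is a $(\beta/16)$-expander whenever pruning has stopped.
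\end{lemma}

\begin{proof}
The second assertion is immediate from the first and the stopping rule. Let $P$ be the union of the sets pruned so far; if it is non-empty, then $e_R(P,W)<\beta C|P|/8$. Suppose that $|P|$ reaches $\eta N$, and consider the first time it does. Just before this step $|W|\ge\beta N-3\eta N\ge\beta N/2$, so just after it $|W|\ge\beta N/4$. Then (R.2) gives $e_R(P,W)\ge\beta C|P|/8$, a contradiction.
\end{proof}

We shall build complete bipartite minors, using the fact that $K_{t,t}$ has a $K_t$-minor. The next lemma supplies one side of such a minor, given the neighbourhoods of the other.

\begin{lemma}\label{lem:columns}
For every $\beta\in(0,1]$ there is $c>0$ such that the following holds for every $(\beta/12,C)$-typical graph $R$ on $N$ vertices, with $N$ sufficiently large. Let $U_1,\dots,U_q$ be vertex sets of size $u\ge4d$ such that no vertex lies in more than $d$ of them, and suppose that $qu\ge\beta dN$. Then there are $\lfloor cu/\log(2d)\rfloor$ disjoint connected subsets of $\bigcup_iU_i$, and at least $q/2$ indices $i$ for which $U_i$ meets all of these subsets.
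\end{lemma}

\begin{proof}
Run the pruning process with $\eta=\beta/12$ on $W_0=\bigcup_iU_i$, whose size is at least $qu/d\ge\beta N$. At all times $|W|\ge|W_0|/2\ge qu/(2d)\ge q$. Call $i$ \emph{alive} if $|U_i\cap W|\ge u/2$. By Lemma~\ref{lem:prune}, at most $3\eta Nd/(u/2)\le q/2$ indices ever cease to be alive. Lemma~\ref{lem:KN}$(ii)$ yields a connected subset of $W$ of size at most $2K(N/u)\log(2+d)$ which meets $U_i$ for every alive $i$. Delete it, prune, and repeat. For a suitable $c$, this can be done $\lfloor cu/\log(2d)\rfloor$ times while deleting at most $\eta N$ vertices. The indices that are alive at the end are as required.
\end{proof}

\begin{proposition}\label{prop:bip}
For every $\beta\in(0,1]$ there is $C$ such that $R\sim\G(N,C/N)$ a.a.s. has the following property. If $d\ge1$, $d\log(2d)\le N$, and $F$ is a bipartite graph on $V(R)$ with $\Delta(F)\le d$ and $e(F)\ge\beta Nd$, then
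$$
h(F\cup R)=\Omega_\beta\left(\sqrt{\frac{Nd}{\log(2d)}}\right).
$$
\end{proposition}

\begin{proof}
Assume that $R$ is $(\eta,C)$-typical, with $\eta$ small in terms of $\beta$. Let $A$ and $B$ be the sides of $F$, so that $|A|\ge\beta N$. Put $s=\lfloor\sqrt{N\log(2d)/d}\rfloor$ and $\gamma=\beta/16$. Then $s\to\infty$, $s\le\sqrt N$, and $sd\le N$.

Run the pruning process on $A$, with $\beta/6$ in the role of $\eta$. The current set $W$ always satisfies $e_F(W,B)\ge\beta Nd/2$. By Lemma~\ref{lem:KN}$(i)$, a stationary lazy walk in $R[W]$ with $s-1$ steps visits an $F$-neighbour of a given $w\in B$ with probability at least
$$
1-\exp\left(-\frac{\gamma^3s\deg_F(w,W)}{16N}\right)\ge\frac{\gamma^3s\deg_F(w,W)}{32N}.
$$
Summing over $w$, we find a connected subset of $W$ of size at most $s$ with at least $u:=\lceil\gamma^3\beta sd/64\rceil$ neighbours in $F$. Deleting it and repeating, we obtain $q=\lfloor\beta N/(6s)\rfloor$ disjoint connected sets $X_1,\dots,X_q\subseteq A$, together with sets $U_i\subseteq N_F(X_i)\subseteq B$ of size $u$.

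No vertex lies in more than $d$ of the sets $U_i$. Also $u\ge4d$ and $qu=\Omega_\beta(dN)$. Lemma~\ref{lem:columns} thus gives $\Omega_\beta(sd/\log(2d))$ disjoint connected subsets of $B$, all adjacent to the same $q/2$ sets $X_i$. Both numbers are $\Omega_\beta(\sqrt{Nd/\log(2d)})$.
\end{proof}

The two lower bounds now follow quickly.

\begin{proofof}{Theorem~\ref{thm:sparse}$(a)$}
The term $n/a$ comes from~\eqref{eq:DM}. Let $C\ge1$ be given by Proposition~\ref{prop:bip} for $\beta=1/8$, and put $k=\lceil4Cn/m\rceil$. If $D_0$ is large, then $ka\le n/2$, so $G$ has $N\ge n/(2k)$ disjoint paths on $k$ vertices. We have $N=\Theta(m)$, $N\le m$, and $pk^2N\ge2C$. Let $G'$ be the quotient by these paths, and let $d=\lfloor N/(2a)\rfloor=\Theta(D)$.

By Observation~\ref{obs:alpha}$(iii)$ and a maximum cut, $G'$ has a bipartite subgraph with maximum degree at most $d$ and at least $Nd/8$ edges. If $d\log(2d)\le N$, then Observation~\ref{obs:contract} and Proposition~\ref{prop:bip} a.a.s. give a complete minor of order $\Omega(\sqrt{mD/\log D})=\Omega(m/\sqrt{a\log D})$. Otherwise $\log D\ge\log(2d)>N/d\ge 2a$, so that $m/\sqrt{a\log D}\le n/a$, and~\eqref{eq:DM} suffices.
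\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
If $\alpha(G)\le n/D_0$, apply Theorem~\ref{thm:sparse}$(a)$ with $p=1/n$ and $a=\alpha(G)$. Otherwise the asserted bound is of order $\sqrt n$, and the random edges alone provide it~\cite{FKO}.
\end{proofof}

\section{The exact order for sparser perturbations}\label{sec:sparse}

Here we prove Theorem~\ref{thm:sparse}$(b)$. When the perturbation is sparse, the sets to be contracted are large, and we can choose them with care. Either the quotient is dense enough to compensate for the logarithm in Proposition~\ref{prop:bip}, or it splits into cliques. We use the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Tho}: for some constant $K_0$ and all $b\ge2$, average degree at least $K_0b\sqrt{\log b}$ forces a $K_b$-minor.

\begin{lemma}\label{lem:dichotomy}
There is a constant $K_1$ such that the following holds for all integers $b\ge K_1$ and $k\ge K_1(\log b)^{3/2}$. Let $G$ be an $n$-vertex graph with $\alpha(G)\le a$, where $kba\le n/200$. Then $G$ has $N\ge n/(32k)$ disjoint connected sets, each of size at least $k$, whose quotient contains
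\begin{itemize}
\item[$(i)$] a $K_b$-factor, or
\item[$(ii)$] a bipartite graph with maximum degree at most $d:=\lfloor b\log b\rfloor$ and at least $Nd/32$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r=kb$. A \emph{block} is a family of $b$ disjoint, pairwise adjacent, connected sets, each of size at least $k$, with at most $3r$ vertices in total. Take a maximal collection of disjoint blocks. If it has at least $n/(12r)$ members, then $(i)$ holds. Otherwise delete all their vertices, and then repeatedly delete vertices of degree less than $3r$. By Observation~\ref{obs:alpha}$(i)$, the remaining graph $G_1$ has at least $0.7n$ vertices.

No set of at most $2r$ vertices of $G_1$ spans a $K_b$-minor. Otherwise, as $\delta(G_1)\ge3r$, we could attach $k$ new leaves to each branch set and obtain another block. Hence, if $K_1$ is large,
\begin{equation}\label{eq:locsparse}
e(G_1[Z])\le K_0rb\sqrt{\log b}\le\frac{r^2}{128\log b}\qquad\text{whenever }|Z|\le2r.
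\end{equation}

Cover all but $ka$ vertices of $G_1$ by disjoint paths on $k$ vertices. By Observation~\ref{obs:alpha}$(iii)$, the covered vertices span a subgraph with maximum degree at most $r$ and at least $nr/3$ edges. At most $nk/2\le nr/12$ of these edges have both ends on the same path. So the paths can be split into two classes with at least $nr/8$ of these edges running between the classes. Let $F$ be the graph of these crossing edges, let $A$ be the set of vertices on the paths of the first class, and let $\mathcal P$ be the second class.

We construct $\lceil n/(32k)\rceil$ disjoint stars on $k$ vertices in $G[A]$, one at a time. To each star we assign $d$ paths of $\mathcal P$ adjacent to it, using no path more than $d$ times. The stars and the paths of $\mathcal P$ then witness $(ii)$, since $N\le n/k$.

Suppose that fewer than $n/(32k)$ stars have been built. Remove from $F$ their vertices and the vertices of the paths already used $d$ times, at most $n/16$ vertices in all. The remaining graph $F'$ has at least $nr/16$ edges, so at least $n/32>ra$ vertices of $A$ have degree at least $r/32$ in $F'$. By Observation~\ref{obs:alpha}$(i)$, one of them, say $v$, is joined in $G$ to a set $X$ of $r$ others.

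Choose leaves for $v$ from $X$ successively. Let $Y$ be the union of the paths of $\mathcal P$ joined in $F'$ to the leaves chosen so far. While $Y$ consists of fewer than $d$ paths, we have $|Y|\le r\log b$. Splitting $Y$ into at most $2\log b$ parts of size at most $r$ and applying~\eqref{eq:locsparse}, we get $e_G(X,Y)\le r^2/64$. Thus some vertex of $X$ has at least $r/64$ neighbours in $F'$ outside $Y$, and choosing it adds at least $b/64$ paths to $Y$. After at most $64\log b+1\le k-1$ steps we have $d$ paths. Further vertices of $X$ complete the star.
\end{proof}

For a union of cliques, we save the logarithm by routing many branch sets through the same cliques, so that they share a large neighbourhood.

\begin{lemma}\label{lem:factor}
There is a constant $C$ with the following property. Let $\Gamma$ be a disjoint union of $\nu$ copies of $K_b$, where $b$ is even and $b,\nu\to\infty$. Put $N=\nu b$ and $\ell=\log N/\log b$, and suppose that $\ell=o(b)$. Then a.a.s. $h(\Gamma\cup\G(N,C/N))=\Omega(\sqrt{Nb/\ell})$.
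\end{lemma}

\begin{proof}
Put $\xi=10^{-6}$ and $\eta=\xi/4$, and take $C\ge400$ so large that $R\sim\G(N,C/N)$ is a.a.s. $(\eta,C)$-typical. Split each clique into two halves, and call the first halves \emph{cells}. The following also holds a.a.s.
\begin{description}
\item[(R.3)] If $\mathcal X\subseteq\mathcal Y$ are non-empty families of cells with $|\mathcal Y|\le\min\{\sqrt b\,|\mathcal X|,\xi\nu\}$, then fewer than $Cb|\mathcal X|/200$ edges of $R$ join a cell of $\mathcal X$ to a cell of $\mathcal Y$.
\end{description}
Indeed, for families of sizes $x$ and $y$ the expected number of such edges is at most $Cbxy/(4\nu)$, so the failure probability is at most $(50ey/\nu)^{Cbx/200}\le(y/\nu)^{y\sqrt b}$. For each $y$ there are at most $(2e\nu/y)^y\le(\nu/y)^{2y}$ pairs of families, and $\sum_{y\ge1}\xi^{(\sqrt b-2)y}=o(1)$.

Let $Z$ be a set of at most $\eta N$ vertices. Form a multigraph on the cells from the edges of $R$ that avoid $Z$ and join distinct cells. Its \emph{core} is the largest family of cells inducing minimum degree at least $Cb/100$; it can only shrink as $Z$ grows.

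The core has at least $3\nu/4$ cells. If not, the first $\lceil\nu/4\rceil$ cells removed by repeatedly deleting cells of smaller degree send at most $CN/300$ edges to the other cells. But these two families contain at least $N/10$ and $N/4$ vertices outside $Z$, respectively, so (R.2) gives at least $CN/80$ such edges.

The core also has diameter at most $7\ell$. By (R.3), its balls grow by a factor of $\sqrt b$ at each step until they have more than $\xi\nu$ cells, which takes at most $\lceil2\ell\rceil$ steps. Two disjoint balls of that size each contain at least $\eta N$ vertices outside $Z$, and so are adjacent by (R.2).

Put $g=\lfloor\sqrt{\nu/\ell}\rfloor$, noting that $g\to\infty$ and $g=o(\nu)$. Form $\lfloor\nu/g\rfloor$ disjoint groups of $g$ cells. For each group in turn, repeat the following step $\lfloor\eta b/(14\ell)\rfloor$ times, with $Z$ denoting the set of vertices used so far. If at least two cells of the group lie in the current core, join all such cells by a tree in the core with at most $7g\ell$ edges. The ends of these edges form a connected set in $\Gamma\cup R$, which we call a \emph{row} of the group, and we add it to $Z$. The rows are disjoint, and $|Z|\le\eta N$ throughout.

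Call a group \emph{good} if at least $g/2$ of its cells lie in the final core. There are at least $\nu/(3g)$ good groups. Each has its full number of rows, and each of its rows meets all of its cells in the final core. For the $i$th good group, let $U_i$ consist of $\lceil gb/4\rceil$ vertices from the second halves of the corresponding cliques. Every vertex of $U_i$ then has a neighbour in every row of that group. Apply Lemma~\ref{lem:columns} to the sets $U_i$, with $d=1$ and $\beta=1/12$. We obtain $\Omega(gb)$ disjoint connected sets, avoiding all cells, which are adjacent to the same $\Omega(N/(g\ell))$ rows. Both numbers are $\Omega(\sqrt{Nb/\ell})$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:sparse}$(b)$}
By part~$(a)$ we may assume that $\Lambda=\log m/\log D<\log D$; in particular $D\to\infty$. If $a\le\log^3D$, then $n/a\ge m/\sqrt a$ and~\eqref{eq:DM} suffices, so assume that $a>\log^3D$.

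Let $C$ be large enough for Lemma~\ref{lem:factor} and for Proposition~\ref{prop:bip} with $\beta=1/32$. Put $k=\lceil\max\{64C,K_1\}\,n/m\rceil$, and let $b$ be the largest even integer with $kba\le n/200$. Then $b=\Theta(D)$, $b\le D$, and $k\ge K_1(\log b)^{3/2}$. Lemma~\ref{lem:dichotomy} gives a quotient on $N=\Theta(m)$ vertices with $pk^2N\ge2C$, to which Observation~\ref{obs:contract} applies.

In case $(i)$ we have $\nu=N/b=\Theta(a)\to\infty$ and $\ell=\Theta(\Lambda)=o(b)$. Lemma~\ref{lem:factor} then yields a complete minor of order $\Omega(\sqrt{mD/\Lambda})=\Omega(m/\sqrt{a\Lambda})$. In case $(ii)$ we have $d\log(2d)=O(D\log^2D)=o(N)$, and Proposition~\ref{prop:bip} yields one of order $\Omega(\sqrt{Nb})=\Omega(m/\sqrt a)$.
\end{proofof}

\section{Collisions among random words}\label{sec:words}

This section provides the estimate behind both upper bounds. A \emph{word} is a finite sequence of letters from $[k]$. Fix $Q\subseteq[k]$. A \emph{collision} between words $S$ and $T$ is a pair $(i,j)$ with $S_i=T_j\in Q$, and $\col(S,T)$ is the number of collisions. For $Q=[k]$, two uniformly random words of length $s$ have $\theta=s^2/k$ collisions on average, and have none with probability roughly $e^{-\theta}$. We show that a large family of random words is extremely unlikely to do much better at making its members collide.

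\begin{lemma}\label{lem:words}
There is a constant $K_*$ such that the following holds for all sufficiently large $k$. Let $s,t$ be positive integers, let $\kappa\ge1$ and $\theta=s^2/k$, and suppose that
$$
1\le\theta\le\frac{\log k}{K_*}\qquad\text{and}\qquad t\ge e^{K_*\theta}\kappa s.
$$
Choose $t$ words of prescribed lengths, each at most $s$, uniformly and independently. Then the probability that both of the following hold is at most $(2e^{-\kappa})^{ts}$.
\begin{description}
\item[(W.1)] Every letter of $Q$ occurs at most $5ts/k$ times in total.
\item[(W.2)] Fewer than $e^{-K_*\theta}t^2$ pairs of words have at most $K_*\theta\kappa/\log k$ collisions.
\end{description}
\end{lemma}

We first treat two words of high entropy. Here $\Ent$ denotes Shannon entropy, and a random word is \emph{exchangeable} if its law is invariant under permutations of its positions.

\begin{lemma}\label{lem:two}
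There is a constant $K$ such that the following holds for all sufficiently large $k$. Let $\kappa\ge1$ and $1\le\theta=s^2/k\le(\log k)/K$. Let $S$ and $T$ be independent copies of an exchangeable word of length $s$ with entropy at least $s(\log k-\kappa)$, in which every letter of $Q$ occurs at most $20s/k$ times in expectation. Then
$$
\Pr\left[\col(S,T)\le\frac{K\theta\kappa}{\log k}\right]\ge e^{-K\theta}.
$$
\end{lemma}

\begin{proof}
Put $\tau=k^{1/300}$, so that $\tau^{150}\le s\le\sqrt{k\log k}$. Asymptotic notation refers to $k\to\infty$. We shall show that $T$ avoids most entries of $S$ with roughly the Poisson probability, and that doing so hardly increases the number of its collisions with the other entries.

\medskip\noindent{\bf Step 1: pinning.}
Let $\tilde T_j$ be the pair consisting of $T_j$ and the number of occurrences of this letter in $T$. These variables are exchangeable and take at most $k^2$ values. Hence $e_i=\Ent(\tilde T_{i+1}\mid\tilde T_1,\dots,\tilde T_i)$ is non-increasing and lies in $[0,2\log k]$, and some $r\le\sqrt s$ satisfies
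\begin{equation}\label{eq:pin}
(e_r-e_{r+1})+(e_r-e_{r+2})\le\frac{6\log k}{\sqrt s}.
\end{equation}
Call $\tilde T_1,\dots,\tilde T_r$ the \emph{pins}, and call the letters $T_1,\dots,T_r$ \emph{pinned}. Let $\Pr_0$ be the law of $T$ given the pins. Let $\mu$ and $\tilde\mu$ be the laws of $T_{r+1}$ and $\tilde T_{r+1}$ under $\Pr_0$, and put $\psi(y)=\Pr_0[y\in T]$. For a letter $x$ with $\mu(x)>0$, let $\Pr_x=\Pr_0[\,\cdot\mid T_{r+1}=x]$. For such $x$, and also for $x=0$, let $\delta_x$ be the total variation distance between $\tilde\mu^{\otimes2}$ and the law of $(\tilde T_{r+2},\tilde T_{r+3})$ under $\Pr_x$.

The left side of~\eqref{eq:pin} is the expected relative entropy, with respect to $\tilde\mu^{\otimes3}$, of the law of $(\tilde T_{r+1},\tilde T_{r+2},\tilde T_{r+3})$ under $\Pr_0$. Pinsker's inequality therefore gives
$$
\Ex\,\delta_0\le\Ex\sum_{x\in[k]}\mu(x)\delta_x\le\tau^{-36}.
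$$
Call $x$ \emph{regular} if $\delta_x\le\tau^{-18}$. Then $0$ is regular with probability $1-o(1)$, and the irregular letters have expected $\mu$-measure at most $\tau^{-18}$.

If $0$ and $x$ are regular, where possibly $x=0$, then every event $E$ with $\Pr_x[E]\ge1/\tau$ satisfies
\begin{equation}\label{eq:stable}
\sum_{y\in[k]}\big|\Pr_x[y\in T\mid E]-\psi(y)\big|\le s\tau^{-8}.
\end{equation}
To see this, take any $\varphi\colon[k]\to[-1,1]$ and let $\Phi=s^{-1}\sum_{y\in T}\varphi(y)$, each letter being counted once. Then $\Phi=s^{-1}\sum_jf(\tilde T_j)$, where $f(y,z)=\varphi(y)/z$. With $\bar f$ denoting the $\tilde\mu$-mean of $f$, expanding the square gives
$$
\Ex_x(\Phi-\bar f)^2=O(\delta_x+s^{-1/2})=O(\tau^{-18}),
$$
and likewise for $\Ex_0$. By the Cauchy--Schwarz inequality, both $\Ex_x[\Phi\mid E]$ and $\Ex_0\Phi$ are within $O(\tau^{-17/2})$ of $\bar f$. Choosing $\varphi(y)$ to be the sign of the $y$th difference proves~\eqref{eq:stable}.

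\medskip\noindent{\bf Step 2: classifying the entries of $S$.}
An entry $S_i$ is \emph{predictable} if its conditional probability given $S_1,\dots,S_{i-1}$ exceeds $\tau/k$. A letter $y$ is \emph{heavy} if $\mu(y)>\tau/k$. An entry $S_i\in Q$ is \emph{free} if it is not predictable and its letter is neither heavy nor pinned. In that case $\psi(S_i)\le s\mu(S_i)\le\tau s/k$.

Since $z\log z\ge-1/e$, a distribution on $[k]$ with entropy $\log k-w$ gives total mass at most $(w+1)/\log\tau$ to the letters of probability greater than $\tau/k$. By the chain rule, the expected number of predictable entries is thus at most $s(\kappa+1)/\log\tau$. Moreover, $\Ent(T)\le2r\log k+s\,\Ent(T_{r+1}\mid\text{pins})$, so $\Ent(T_{r+1}\mid\text{pins})\ge\log k-2\kappa$. The heavy letters therefore have expected $\mu$-measure at most $(2\kappa+1)/\log\tau$.

Define, summing only over entries $S_i\in Q$,
$$
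\Psi=\sum_{S_i\text{ free}}\psi(S_i),\qquad
Z=\sum_{S_i\text{ predictable or heavy}}s\mu(S_i),\qquad
Z'=\sum_{S_i\text{ irregular}}s\mu(S_i).
$$
The word $S$ is independent of the pins. For $y\in Q$, both $\Ex[s\mu(y)]$ and the expected number of occurrences of $y$ in $S$ are at most $20s/k$. Consequently,
\begin{equation}\label{eq:means}
\Ex\Psi\le20\theta,\qquad\Ex Z\le\frac{100\theta\kappa}{\log\tau},\qquad\Ex Z'\le20\theta\tau^{-18},
\end{equation}
and $S$ contains a pinned letter of $Q$ with probability at most $20rs/k=o(1)$.

\medskip\noindent{\bf Step 3: avoiding the free entries.}
Suppose that $0$ is regular. Let $E_i$ be the event that $T$ contains no free entry among $S_1,\dots,S_{i-1}$, and put $E=E_{s+1}$. For regular $x$, including $x=0$, let $B_{x,i}$ be the set of letters $y$ with
$$
\big|\Pr_x[y\in T\mid E_i]-\psi(y)\big|>\frac{s}{k\tau},
$$
except that $B_{x,i}=\emptyset$ if $\Pr_x[E_i]<1/\tau$. This set is determined by the pins and $S_1,\dots,S_{i-1}$, and $|B_{x,i}|\le k\tau^{-7}$ by~\eqref{eq:stable}. Given the past, $S_i$ is therefore a free entry lying in $B_{x,i}$ with probability at most $\tau^{-6}$. By Chernoff's inequality and a union bound over $x$, with probability $1-o(1)$ this happens for at most $2s\tau^{-6}$ indices $i$, for every regular $x$.

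By~\eqref{eq:means} and Markov's inequality, the following all hold with probability at least $1/3$ over $S$ and the pins: $0$ is regular, the last conclusion holds, $S$ has no pinned letter of $Q$, and
$$
\Psi\le80\theta,\qquad Z\le\frac{400\theta\kappa}{\log\tau},\qquad Z'\le\frac1\tau.
$$
Fix such an outcome. If $K$ is large, then $e^{\Psi}\le\sqrt\tau$. We claim that
\begin{equation}\label{eq:avoid}
\Pr_0[E]\ge\tfrac12e^{-\Psi}\qquad\text{and}\qquad\Pr_x[E]\le2e^{-\Psi}\ \text{ for every regular letter }x.
\end{equation}
For a free entry $S_i$ we have $\Pr_x[E_{i+1}]=(1-\lambda_{x,i})\Pr_x[E_i]$, where $\lambda_{x,i}=\Pr_x[S_i\in T\mid E_i]$.

As long as $\Pr_0[E_i]\ge1/\tau$, we have $\lambda_{0,i}\le\tau\psi(S_i)\le\tau^2s/k$. The sum of the numbers $\lambda_{0,i}$ so far is then at most $\Psi+\theta/\tau+2\theta\tau^{-4}=\Psi+o(1)$, and the sum of their squares is $o(1)$. So $\Pr_0[E_{i+1}]\ge e^{-\Psi-o(1)}>1/\tau$, and the first inequality follows by induction.

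For the second, we may assume that $\Pr_x[E]\ge1/\tau$. Then $\sum_i\lambda_{x,i}\ge\Psi-\theta/\tau-2\theta\tau^{-5}$, whence $\Pr_x[E]\le e^{-\Psi+o(1)}$.

\medskip\noindent{\bf Step 4: the remaining collisions.}
On the event $E$, every collision involves a predictable or heavy entry of $S$ and a position $j>r$ of $T$. By exchangeability, $\Pr_0[\{T_j=x\}\cap E]=\mu(x)\Pr_x[E]$ for each such $j$. Hence~\eqref{eq:avoid} yields
$$
\Ex_0[\col(S,T)\mid E]\le\frac{2e^{-\Psi}Z+Z'}{\Pr_0[E]}\le4Z+2\tau^{-1/2}\le\frac{2000\theta\kappa}{\log\tau}.
$$
By Markov's inequality, $\col(S,T)\le4000\theta\kappa/\log\tau$ has overall probability at least $e^{-80\theta}/12$. This proves the lemma for a sufficiently large $K$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:words}}
Let $K_*=8K$, with $K$ as in Lemma~\ref{lem:two}. Let $\mathcal A$ be the set of $t$-tuples of words of length exactly $s$ which satisfy (W.2) and in which every letter of $Q$ occurs at most $10ts/k$ times. We claim that $|\mathcal A|<e^{-\kappa ts}k^{ts}$.

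Suppose not, and let $(X_1,\dots,X_t)$ be uniform on $\mathcal A$. Its law is invariant under permuting the words, and under permuting the positions within any word. The numbers $g_i=s\log k-\Ent(X_{i+1}\mid X_1,\dots,X_i)$, for $0\le i<t$, are non-negative and non-decreasing, and their sum is at most $\kappa ts$. Thus $g_{\lfloor t/2\rfloor}\le2\kappa s$, and some $i<\lfloor t/2\rfloor$ has $g_{i+1}-g_i\le5\kappa s/t$. This difference is the mutual information of $X_{i+1}$ and $X_{i+2}$ given $X_1,\dots,X_i$.

By Markov's inequality, we can condition on a value of $(X_1,\dots,X_i)$ under which $X_{i+1}$ has entropy at least $s(\log k-8\kappa)$ and this mutual information is at most $20\kappa s/t$. The remaining words, at least $t/2$ in number, are still exchangeable. So every letter of $Q$ occurs in $X_{i+1}$ at most $20s/k$ times in expectation. Lemma~\ref{lem:two} and Pinsker's inequality give
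$$
\Pr\left[\col(X_{i+1},X_{i+2})\le\frac{K_*\theta\kappa}{\log k}\right]\ge e^{-K\theta}-\sqrt{\frac{10\kappa s}{t}}\ge e^{-K\theta}-4e^{-4K\theta}.
$$
By (W.2), however, this probability is at most $e^{-K_*\theta}t^2/\binom{t-i}{2}\le10e^{-8K\theta}$. This contradiction proves the claim.

Now take a tuple with the prescribed lengths, of total length $\sigma$, which satisfies (W.1) and (W.2). Extend its words to length $s$ one letter at a time, always appending a letter that has so far been appended fewer than $2ts/k$ times. There are at least $k/2$ choices at every step. Each resulting tuple lies in $\mathcal A$, since appending letters destroys no collisions. The number of original tuples is therefore at most $|\mathcal A|(2/k)^{ts-\sigma}\le(2e^{-\kappa})^{ts}k^\sigma$.
\end{proofof}

\section{Perturbed graphs without large complete minors}\label{sec:upper}

It remains to prove Theorems~\ref{thm:cliques} and~\ref{thm:counter}. In both proofs, the branch sets of a complete minor are encoded by words, and Lemma~\ref{lem:words} is played against a union bound.

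\subsection{Disjoint cliques}

A branch set can pass from one clique to another only along a random edge, which leaves about $D$ choices per step. This is why we can take $\kappa=O(\log D)$.

\begin{proofof}{Theorem~\ref{thm:cliques}}
Let $R\sim\G(n,p)$, and identify the cliques of $G$ with $[a]$. Let $d_x$ be the number of edges of $R$ with exactly one end in clique $x$; it is binomial with mean at most $2D$. Put $Q=\{x:d_x\le5D\}$. Then a.a.s.
\begin{equation}\label{eq:degrees}
e(R)\le m\qquad\text{and}\qquad\sum_{x\notin Q}d_x^2\le m.
\end{equation}
The first bound is clear. The sum in the second is at most $5Y$, where $Y=\sum_xd_x\max\{d_x-4D,0\}$. Chernoff's inequality gives $\Ex Y=O(mDe^{-D/2})$, which is at most $m/10$ if $D_0$ is large, and the Efron--Stein inequality gives $\mathrm{Var}\,Y=O(mD^2)$. Now use Chebyshev's inequality if $D\le m^{1/3}$, and Markov's inequality otherwise.

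Assume~\eqref{eq:degrees}, and consider the branch sets of a complete minor in $G\cup R$. Suppose that $h_0$ of them lie within single cliques. Each of these is adjacent in $G$ to fewer than $2n/a$ others of this kind, so $h_0(h_0-2n/a)\le2m$. Hence $h_0\le2n/a+\sqrt{2m}$, which is within the asserted bound because $\Lambda\le D$.

Call the other branch sets \emph{wide}. A wide set meeting $j$ cliques contains $j-1$ edges of $R$ that form a tree on these cliques, and different wide sets use different edges. In particular, at most $d_x$ wide sets meet clique $x$. Any two wide sets meet a common clique or are joined by an edge of $R$. So, by~\eqref{eq:degrees},
\begin{equation}\label{eq:fewpairs}
\text{fewer than $2m$ pairs of wide sets fail to meet a common clique of $Q$.}
\end{equation}
The other pairs number at most $\sum_{x\in Q}d_x^2/2\le5Dm$. Thus there are $O(\sqrt{mD})=O(m/\sqrt a)$ wide sets, which settles the case $\Lambda\le32K_*$.

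Assume that $\Lambda>32K_*$, so that $a=m/D\ge\sqrt m$. Set
$$
k=a,\qquad s=\left\lfloor\sqrt{a\Lambda/(8K_*)}\right\rfloor,\qquad t=\lceil m/s\rceil,\qquad\kappa=2\log D,\qquad\theta=s^2/a.
$$
Then $\theta\ge1$ and $K_*\theta\le\Lambda/8\le(\log D)/8$. For large $D_0$ it follows that
$$
\frac ts\ge\frac D\theta\ge e^{K_*\theta}\kappa,\qquad e^{-K_*\theta}t^2\ge\frac{mD^{7/8}}{\theta}\ge2m,\qquad\frac{K_*\theta\kappa}{\log a}\le\frac{\Lambda\log D}{2\log m}<1.
$$
In particular, Lemma~\ref{lem:words} applies. As $t=O(m/\sqrt{a\Lambda})$, it suffices to show that a.a.s. no complete minor has $2t$ wide sets.

At most $m/s\le t$ wide sets meet more than $s$ cliques. Given $2t$ wide sets, we can therefore select $t$ whose trees have at most $s$ vertices. Regard each of these as a rooted plane tree, and list its cliques in depth-first order. The resulting words satisfy (W.1), since $5D\le5ts/a$, and they satisfy (W.2) by~\eqref{eq:fewpairs}.

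We bound the probability that such a configuration exists. There are $2^a$ choices of $Q$ and at most $4^{ts}$ choices of the unlabelled plane trees. Given these, with $\sigma$ vertices in total, Lemma~\ref{lem:words} leaves at most $(2e^{-\kappa})^{ts}a^\sigma$ tuples of words. For each tuple, the probability that $R$ contains distinct edges realising all $\sigma-t$ tree edges is at most $(p(2n/a)^2)^{\sigma-t}=(4D/a)^{\sigma-t}$. Since $a\le ts$ and $a\le2^s$, the total is at most
$$
2^a\,a^t\,(8e^{-\kappa})^{ts}(4D)^{ts}\le(128/D)^{ts}=o(1),
$$
provided that $D_0\ge256$.
\end{proofof}

\subsection{Overlapping near-cliques}

Our graph for Theorem~\ref{thm:counter} is a union of almost complete graphs, with every vertex in about $\sqrt{\log n}$ of them. Together they keep the independence number small, but a family of branch sets cannot exploit many of them at once. The final union bound follows the argument of Bollob\'as, Catlin, and Erd\H os~\cite{BCE} for dense random graphs.

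\begin{proofof}{Theorem~\ref{thm:counter}}
Put $B=\lceil\sqrt{\log n}\rceil$, $k=\lfloor aB/4\rfloor$, and $Q=[k]$; note that $\log k\ge\eps\log n$. Give each vertex an independent, uniformly random word of length $B$, and condition on no word having a repeated letter. The conditioning event has probability at least $(1-B^2/k)^n\ge2^{-n}$. Given the words, join each pair of vertices independently with probability $1-e^{-Bj}$, where $j$ is the number of letters their words share. Call the resulting graph $G$.

The words of any $a$ vertices have $aB\ge4k$ entries, so by convexity there are at least $3aB/2$ collisions among them. The probability that some $a$ vertices are independent is thus at most $n^ae^{-3aB^2/2}=o(1)$. By Chernoff's inequality, a.a.s. every letter occurs at most $2nB/k$ times.

For a small constant $c=c(\eps)\in(0,1)$, set
$$
s_0=\lfloor\sqrt{caB}\rfloor,\qquad s=Bs_0,\qquad t=\lceil n/s_0\rceil,\qquad\kappa=2B,\qquad\theta=s^2/k.
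$$
Then $\theta=(4c+o(1))\log n$, and we choose $c$ so that $K_*\theta\le\eps^2(\log n)/30$. Since $t/s\ge n^\eps/B^2$, the hypotheses of Lemma~\ref{lem:words} hold.

A \emph{family} is a sequence of $t$ disjoint non-empty vertex sets, each of size at most $s_0$. There are at most $(t+1)^n\le n^n$ families. Concatenating the words of the vertices in each set turns a family into $t$ words of length at most $s$. As $ts\ge nB$, Lemma~\ref{lem:words} shows that some family satisfies both (W.1) and (W.2) with probability at most
$$
n^n\cdot2^n\cdot(2e^{-2B})^{nB}=o(1).
$$
A.a.s. (W.1) holds for all families, and hence (W.2) holds for none. Fix words for which this is so.

Every family then has at least $n^{-\eps/10}t^2\ge n^{1+9\eps/10}/B$ pairs of sets with at most $K_*\theta\kappa/\log k$ collisions. Each such pair is non-adjacent in $G$, independently of the other pairs, with probability at least
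$$
\exp\left(-\frac{2B^2K_*\theta}{\log k}\right)\ge\exp\left(-\frac{3K_*\theta}{\eps}\right)\ge n^{-\eps/10}.
$$
By Chernoff's inequality, a given family has at most $n^{1+\eps/2}$ non-adjacent pairs with probability at most $\exp(-n^{1+\eps/2})=o(n^{-n})$. So there is an outcome $G$ with $\alpha(G)<a$ in which every family has more than $n^{1+\eps/2}$ non-adjacent pairs.

Suppose that $G\cup R$ has a $K_{2t}$-minor. Fewer than $n/s_0\le t$ of its branch sets have more than $s_0$ vertices, so some $t$ of them form a family. Each pair of this family that is non-adjacent in $G$ requires its own edge of $R$, whence $e(R)>n^{1+\eps/2}$. Consequently, every $R$ as in the theorem satisfies
$$
h(G\cup R)<2t=O_\eps\left(\frac{n}{\sqrt{aB}}\right)=O_\eps\left(\frac{n}{\sqrt a\,(\log n)^{1/4}}\right),
$$
which completes the proof.
\end{proofof}

\end{document}
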